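\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gs}{g^{\star}}
\newcommand{\Roff}{\mathfrak{R}^{\mathrm{off}}_{n}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\st}{star}

\title{Exponential Tail Offset Rademacher Complexity Risk Bounds\\
Without the Entropy Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
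\maketitle

\begin{abstract}
Offset Rademacher complexities give fast rates for statistical estimators that
may be improper and non-convex. Kanade, Rebeschini and Va\v{s}kevi\v{c}ius
showed that these rates hold with exponential tails for every estimator that
satisfies the offset condition. Their proof combines symmetrization, the
contraction principle, a self-localization lemma and the exponential
Efron--Stein inequality, which comes from the entropy method.

In this work, we prove their theorem, with explicit constants, without calling
on any of these results. We exchange the observations for Rademacher terms one
at a time, and an elementary inequality about a single observation shows that
this produces an exponential supermartingale. The only facts that we import are
the inequalities of Jensen and Markov and the bound $e^{x} \leq 1 + x + x^{2}$
for $x \leq 1$.
\end{abstract}

\section{Introduction}
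\label{sec:introduction}

We consider prediction from an i.i.d.\ sample $S_{n} = (X_{i},Y_{i})_{i=1}^{n}$
whose law $P$ on $\mathcal{X} \times [-b,b]$ is unknown. An \emph{estimator}
uses the sample to choose a function $\widehat{f}$ from a class $\F$, its
\emph{range}. Given a loss $\ell$, the \emph{risk} of a function $f$ is
$R(f) = \E\,\ell(f(X),Y)$, and the estimator is judged against a
\emph{reference class} $\G$ through its \emph{excess risk}
\[
  \mathcal{E}(\widehat{f},\G) = R(\widehat{f}) - \inf_{g \in \G} R(g).
\]
The aim is a bound on this quantity that is valid for every $P$, holds with
probability $1-\delta$, and pays only a term of order $\log(1/\delta)/n$ for the
confidence level.

Local Rademacher complexities \citep*{bartlett2005,koltchinskii2006} deliver
such bounds under the Bernstein condition, by way of the concentration
inequality of \citet{talagrand1996}. That condition generally fails when $\F$ is
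larger than $\G$, as it must be for optimal model selection aggregation.
\citet*{liang2015} introduced offset Rademacher complexities into statistical
learning and used them to analyze one such improper procedure, the star
algorithm of \citet{audibert2008}. The general exponential-tail bound is due to
\citet*[Theorem 3.3]{kanade2024}.\footnote{Numbering, and our description of the
proof, follow the arXiv version of February 2022.} It replaces the Bernstein
condition by a property of the estimator, the offset condition. The subject of
this paper is an elementary proof of that bound.

\subsection{Paper Outline and Summary of Main Results}

The existing proof first passes to a Rademacher process and then shows that its
supremum concentrates. We do both at once, one observation at a time. The offset
process of interest is compared with a Rademacher process that has a smaller
offset, and the part of the offset given up at each step pays for the variance
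created at that step.

\begin{itemize}
  \item Section~\ref{sec:background} reviews the existing proof and the earlier
    ideas on which ours draws.
  \item Section~\ref{sec:main-results} states the inequality for a single
    observation (Proposition~\ref{prop:one-step}) and the risk bound
    (Theorem~\ref{thm:main}).
  \item Sections~\ref{sec:proof-theorem} and~\ref{sec:proof-proposition}
    contain the complete proofs.
\end{itemize}

\subsection{Notation}
\label{sec:notation}

We write $z = (x,y)$ and $Z_{i} = (X_{i},Y_{i})$. The pair $Z = (X,Y)$ has law
$P$, its first marginal is $P_{X}$, and $P\phi = \E\,\phi(Z)$. The variables
$\sigma,\sigma_{1},\dots,\sigma_{n}$ are uniform signs, independent of each other
and of the data. The empirical risk is
$R_{n}(f) = n^{-1}\sum_{i=1}^{n}\ell(f(X_{i}),Y_{i})$, and $\gs$ minimizes $R$
over $\G$. Functions in $\F$ and $\G$ take values in $[-b,b]$ and have finite
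risk. We set $\F - \gs = \{f - \gs : f \in \F\}$ and
$\st(\mathcal{H}) = \{th : h \in \mathcal{H},\ t \in [0,1]\}$.

To make suprema measurable we adopt the usual convention that $\F$ has a
countable subset of which every $f \in \F$ is a pointwise sequential limit; see
also Remark~\ref{rem:measurability}.

\section{Background on Concentration of Offset Processes}
\label{sec:background}

\subsection{The Entropy Method Approach}

\citet{kanade2024} bound the Laplace transform of the supremum of an offset
empirical process. Following \citet{lecue2014}, they symmetrize inside the
exponential and apply the contraction principle
\citep[Theorem 4.12]{ledoux1991}. This leaves the supremum of an offset
multiplier process over a star-shaped class. They then show that the squared
norms of the maximizer are controlled by the supremum itself (their Lemma 6.1).
Inserting this into the exponential Efron--Stein inequality
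\citep*[Theorem 6.16]{boucheron2013} gives a sub-gamma bound (their
Proposition 3.1), which is finally converted into a tail estimate.

\medskip\noindent\textbf{Limitations.}
This route is not self-contained. The contraction principle is needed in its
form for convex increasing functions of the supremum, and the exponential
Efron--Stein inequality rests on the tensorization of entropy and a modified
logarithmic Sobolev inequality. The route also establishes concentration of a
supremum around its own mean, whereas the risk bound only requires a comparison
with the mean of a \emph{different} supremum.

\subsection{Comparison One Coordinate at a Time}

A comparison of the latter kind is classical for a standard Gaussian vector $G$
in $\R^{n}$. For bounded $T \subset \R^{n}$, the bound of \citet{mcmullen1991}
and \citet{vitale1996} on the Wills functional reads
\[
  \log \E \exp \sup_{t \in T}\big\{\langle t,G\rangle - \|t\|_{2}^{2}/2\big\}
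  \leq \E \sup_{t \in T}\,\langle t,G\rangle ;
\]
see also \citet{mourtada2023}. Inequality~\eqref{eq:laplace} below is an analogue
for offset empirical processes. Deriving concentration by tensorizing a
one-dimensional inequality with a quadratic cost goes back to
\citet{maurey1991}, and \citet{samson2007} treated suprema of sums in this way.

Our proof uses none of these results, but it borrows several known devices.
Filling the unseen coordinates with Rademacher terms and averaging over them is
the random playout construction from online learning \citep*{rakhlin2012}.
Assigning two maximizers to the two values of a sign is the basic step in proofs
of the contraction principle \citep{ledoux1991,meir2003}. Bounding the increment
of a supremum through its maximizer is standard, and is also done by
\citet{kanade2024}. The exponential supermartingale is of the type used by
\citet{freedman1975}. Our contribution is Proposition~\ref{prop:one-step},
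together with the observation that iterating it proves the whole theorem.

\section{Main Results}
\label{sec:main-results}

\subsection{Definitions}

Both definitions are those of \citet{kanade2024}.

\begin{definition}[Offset Condition]
  \label{dfn:offset-condition}
  Let $\gamma > 0$ and $\varepsilon : [0,1] \to \R$. An estimator $\widehat{f}$
  satisfies the $(\G,\ell,\varepsilon,\gamma)$-offset condition for $P$ if, for
  each $\delta \in [0,1]$, with probability at least $1-\delta$,
  \begin{equation}
    \label{eq:offset-condition}
    R_{n}(\widehat{f}) - R_{n}(\gs)
    \leq -\frac{\gamma}{n}\sum_{i=1}^{n}\big(\widehat{f}(X_{i}) - \gs(X_{i})\big)^{2}
    + \varepsilon(\delta).
  \end{equation}
\end{definition}

Their Definition 3.1 is printed without the factor $1/n$, which their proof
includes. The printed condition implies \eqref{eq:offset-condition}, so both
readings are covered here.

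\begin{definition}[Offset Rademacher Complexity]
  For $\gamma > 0$ and a class $\mathcal{H}$ of real functions on $\mathcal{X}$,
  \[
    \Roff(P_{X},\mathcal{H},\gamma)
    = \E \sup_{h \in \mathcal{H}} \frac{1}{n}\sum_{i=1}^{n}
      \big(\sigma_{i}h(X_{i}) - \gamma h(X_{i})^{2} - \gamma Ph^{2}\big).
  \]
\end{definition}

\subsection{An Inequality for a Single Observation}
\label{sec:one-step}

Let $\ell : [-b,b]^{2} \to [0,\infty)$ be $C_{b}$-Lipschitz in its first argument
and fix $\gamma > 0$. Put
\[
  C_{b}' = C_{b} + \gamma b, \qquad \lambda = \frac{\gamma}{32 (C_{b}')^{2}}.
\]
For $f \in \F$, let $h_{f} = f - \gs$ and
$\xi_{f}(z) = \ell(f(x),y) - \ell(\gs(x),y)$, so that pointwise
\begin{equation}
  \label{eq:basic}
  |h_{f}| \leq 2b, \qquad
  |\xi_{f}| \leq C_{b}|h_{f}|, \qquad
  |\xi_{f} - \xi_{f'}| \leq C_{b}|h_{f} - h_{f'}|.
\end{equation}
The summands of the two processes to be compared are
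\begin{align*}
  u_{f}(z) &= P\xi_{f} - \xi_{f}(z) - \gamma h_{f}(x)^{2}, \\
  v_{f}(x,\sigma) &= 5C_{b}'\,\sigma h_{f}(x)
    - \frac{\gamma}{4}h_{f}(x)^{2} - \frac{\gamma}{4}Ph_{f}^{2}.
\end{align*}
The next proposition, proved in Section~\ref{sec:proof-proposition}, says that
exchanging $u_{f}$ for $v_{f}$ inside a maximum raises the mean by at least
$\lambda$ times the variance. The function $A$ will hold the contribution of the
other $n-1$ observations.

\begin{proposition}
  \label{prop:one-step}
  Let $\F$ be finite, let $A : \F \to \R$ be arbitrary, and define
  $U(z) = \max_{f \in \F}\{A(f) + u_{f}(z)\}$. Then $U(z) - U(z') \leq 1/\lambda$
  for all $z,z'$, and
  \begin{equation}
    \label{eq:one-step}
    \E\,U(Z) + \lambda \Var U(Z)
    \leq \E \max_{f \in \F}\big\{A(f) + v_{f}(X,\sigma)\big\}.
  \end{equation}
\end{proposition}

\subsection{Exponential-Tail Excess Risk Bound}

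The following is Theorem 3.3 of \citet{kanade2024}, with its two universal
constants made explicit. We have not tried to optimize them.

\begin{theorem}
  \label{thm:main}
  Let $\F$ and $\G$ be classes of functions from $\mathcal{X}$ to $[-b,b]$, let
  $P$ be any distribution on $\mathcal{X} \times [-b,b]$, and let $\widehat{f}$
  be an estimator with range $\F$. Assume that
  \begin{enumerate}
    \item the loss $\ell$ is $C_{b}$-Lipschitz in its first argument;
    \item $\widehat{f}$ satisfies the $(\G,\ell,\varepsilon,\gamma)$-offset
      condition for $P$.
  \end{enumerate}
  Let $C_{b}' = C_{b} + \gamma b$ and $\delta_{1},\delta_{2} \in (0,1)$. With
  probability at least $1 - \delta_{1} - \delta_{2}$,
  \[
    \mathcal{E}(\widehat{f},\G)
    \leq 100\,C_{b}'\,\Roff\big(P_{X},\st(\F - \gs),\gamma/C_{b}'\big)
    + \frac{32 (C_{b}')^{2}\log(1/\delta_{1})}{\gamma n}
    + \varepsilon(\delta_{2}).
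  \]
\end{theorem}

\begin{remark}
  The star-hull plays no part in the probabilistic argument. It enters only in
  the last step of the proof, to adjust a constant. Omitting that step gives the
  same bound with the first term replaced by
  $5C_{b}'\,\Roff(P_{X},\F - \gs,\gamma/(20C_{b}'))$, which is never larger.
\end{remark}

\begin{remark}
  \label{rem:measurability}
  We work with finite classes only so that maximizers can be chosen measurably.
  If measurable maximizers are taken for granted, as in Section 6 of
  \citet{kanade2024}, then both proofs apply directly to $\F$, with $A$ bounded,
  and the convention of Section~\ref{sec:notation} is not needed.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof-theorem}

Define
\[
  W = \sup_{f \in \F}\sum_{i=1}^{n}u_{f}(Z_{i}),
  \qquad
  M = \E \sup_{f \in \F}\sum_{i=1}^{n}v_{f}(X_{i},\sigma_{i}).
\]
We first prove that
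\begin{equation}
  \label{eq:laplace}
  \E\,e^{\lambda W} \leq e^{\lambda M}.
\end{equation}
It suffices to do so for finite $\F$. Indeed, $u_{f}$ and $v_{f}$ converge along
pointwise convergent sequences in $\F$, so both suprema may be taken over a
countable subset, and monotone convergence applies.

\medskip\noindent\textbf{Replacement step.}
For $k = 0,\dots,n$, let
\[
  W_{k} = \max_{f \in \F}\Big\{\sum_{i \leq k}u_{f}(Z_{i})
    + \sum_{i > k}v_{f}(X_{i},\sigma_{i})\Big\},
  \qquad
  V_{k} = \E[W_{k} \mid Z_{1},\dots,Z_{k}].
\]
Thus $V_{0} = M$ and $V_{n} = W$. Fix $k \geq 1$. Let $\E_{k}$ and $\Var_{k}$
integrate over $(Z_{k},\sigma_{k})$ only, and let $\E_{>k}$ integrate over
$(Z_{i},\sigma_{i})_{i > k}$ only. The sums that define $W_{k}$ and $W_{k-1}$
differ only in their $k$-th terms. Proposition~\ref{prop:one-step}, with $A(f)$
equal to the sum of the other $n-1$ terms, therefore gives
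\[
  W_{k} - \E_{k}W_{k} \leq 1/\lambda,
  \qquad
  \E_{k}W_{k} + \lambda\Var_{k}W_{k} \leq \E_{k}W_{k-1}.
\]
Let $\Delta = V_{k} - \E_{k}V_{k} = \E_{>k}[W_{k} - \E_{k}W_{k}]$. Then
$\E_{k}\Delta = 0$ and $\lambda\Delta \leq 1$, and Jensen's inequality gives
$\E_{k}\Delta^{2} \leq \E_{>k}\Var_{k}W_{k}$. Since $e^{x} \leq 1 + x + x^{2}$
for $x \leq 1$,
\begin{align*}
  \E_{k}e^{\lambda V_{k}}
  &\leq e^{\lambda\E_{k}V_{k}}\big(1 + \lambda^{2}\E_{k}\Delta^{2}\big)
  \leq \exp\big(\lambda\,\E_{>k}[\E_{k}W_{k} + \lambda\Var_{k}W_{k}]\big) \\
  &\leq \exp\big(\lambda\,\E_{>k}\E_{k}W_{k-1}\big)
  = e^{\lambda V_{k-1}}.
\end{align*}
Taking expectations and chaining over $k$ proves \eqref{eq:laplace}.

\medskip\noindent\textbf{Concluding the proof.}
By \eqref{eq:laplace} and Markov's inequality,
$W \leq M + \lambda^{-1}\log(1/\delta_{1})$ with probability at least
$1-\delta_{1}$. By the offset condition, with probability at least
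$1-\delta_{2}$,
\[
  \mathcal{E}(\widehat{f},\G)
  = \frac{1}{n}\sum_{i=1}^{n}\big(P\xi_{\widehat{f}} - \xi_{\widehat{f}}(Z_{i})\big)
    + R_{n}(\widehat{f}) - R_{n}(\gs)
  \leq \frac{W}{n} + \varepsilon(\delta_{2}).
\]
Finally, the function $h = h_{f}/20$ lies in $\st(\F - \gs)$ and satisfies
\[
  v_{f}(x,\sigma) = 100\,C_{b}'\Big(\sigma h(x)
    - \frac{\gamma}{C_{b}'}h(x)^{2} - \frac{\gamma}{C_{b}'}Ph^{2}\Big).
\]
Hence $M/n \leq 100\,C_{b}'\,\Roff(P_{X},\st(\F - \gs),\gamma/C_{b}')$, and a
union bound finishes the proof.\hfill$\square$

\section{Proof of Proposition~\ref{prop:one-step}}
\label{sec:proof-proposition}

Let $f_{z}$ be the first maximizer in the definition of $U(z)$, in some fixed
ordering of $\F$. By \eqref{eq:basic}, we have
$|\xi_{f} + \gamma h_{f}^{2}| \leq 2C_{b}'|h_{f}|$ for every $f$. Since $f_{z}$
is also a candidate in the maximum $U(z')$,
\begin{equation}
  \label{eq:increment}
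  U(z) - U(z') \leq u_{f_{z}}(z) - u_{f_{z}}(z')
  \leq 2C_{b}'\big(|h_{f_{z}}(x)| + |h_{f_{z}}(x')|\big).
\end{equation}
The right side is at most $8bC_{b}' \leq 8(C_{b}')^{2}/\gamma \leq 1/\lambda$,
which is the first claim.

Now let $Z' = (X',Y')$ be a copy of $Z$, independent of $(Z,\sigma)$. Write
$f = f_{Z}$ and $f' = f_{Z'}$ for the two random maximizers, and $h = h_{f}$,
$h' = h_{f'}$. The pairs $(Z,f)$ and $(Z',f')$ are independent and identically
distributed. We bound both sides of \eqref{eq:one-step} in terms of four numbers:
\begin{align*}
  a &= \E A(f) = \E A(f'), &
  d &= \E|h(X) - h'(X)|, \\
  p &= \E\,h(X)^{2}, &
  q &= \E\,h(X')^{2} = \E\,h'(X)^{2} = \E\,Ph^{2} = \E\,P(h')^{2}.
\end{align*}
Because $|h + h'| \leq 4b$,
\begin{equation}
  \label{eq:p-q}
  q - p = \E\big[h'(X)^{2} - h(X)^{2}\big] \leq 4bd.
\end{equation}

\medskip\noindent\textbf{Upper bound on the left side.}
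The function $f'$ has the law of $f$ and is independent of $Z$, so
$\E\,P\xi_{f} = \E\,\xi_{f'}(Z)$. By \eqref{eq:basic},
\[
  \E\,U(Z) = a + \E\big[\xi_{f'}(Z) - \xi_{f}(Z)\big] - \gamma p
  \leq a + C_{b}d - \gamma p.
\]
The difference $U(Z) - U(Z')$ is symmetric, so \eqref{eq:increment} gives
\[
  \lambda\Var U(Z) = \lambda\,\E\big(U(Z) - U(Z')\big)_{+}^{2}
  \leq 8\lambda(C_{b}')^{2}(p + q) = \frac{\gamma}{4}(p + q).
\]
Adding the two bounds and using \eqref{eq:p-q}, we obtain
\begin{align}
  \E\,U(Z) + \lambda\Var U(Z)
  &\leq a + C_{b}d + \frac{5\gamma}{8}(q - p) - \frac{\gamma}{8}(p + 3q)
  \notag \\
  &\leq a + \frac{5}{2}C_{b}'d - \frac{\gamma}{8}(p + 3q).
  \label{eq:upper}
\end{align}

\medskip\noindent\textbf{Lower bound on the right side.}
Condition on $(Z,Z')$. Of the two functions $f$ and $f'$, use the one that is
larger at $X$ when $\sigma = 1$ and the other one when $\sigma = -1$. Averaging
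over $\sigma$,
\begin{align*}
  \E_{\sigma}\max_{g \in \F}\big\{A(g) + v_{g}(X,\sigma)\big\}
  \geq{}& \frac{A(f) + A(f')}{2} + \frac{5}{2}C_{b}'\,|h(X) - h'(X)| \\
  &- \frac{\gamma}{8}\big(h(X)^{2} + h'(X)^{2} + Ph^{2} + P(h')^{2}\big).
\end{align*}
The expectation of this lower bound is
$a + \frac{5}{2}C_{b}'d - \frac{\gamma}{8}(p + 3q)$, which is exactly
\eqref{eq:upper}. This proves \eqref{eq:one-step}.\hfill$\square$

\end{document}
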